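\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}

\newcounter{step}
\newcommand{\step}[1]{\par\medskip\noindent\stepcounter{step}%
  \textit{\Roman{step}. #1.}\enspace\ignorespaces}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\V}{\mathrm{V}}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}

\title{Four complete intersections and the dimension inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
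KC showed that the Peskine--Szpiro dimension inequality can fail for two
three-dimensional modules of projective dimension three over a
five-dimensional complete reduced Cohen--Macaulay local ring. We give a
short, elementary proof. Each of our modules is the cokernel of an
explicit $2\times2$ matrix between direct sums of quotients by regular
sequences. The ring is the completed cone over
$\mathbb P^1\times\mathbb P^3$. Hence the dimension inequality and strong
positivity fail even over a normal domain with an isolated singularity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ and $N$ be finitely generated modules over a Noetherian local
ring $(R,\m)$ with $\Supp M\cap\Supp N=\{\m\}$. For regular $R$, a theorem
of Serre \cite{Ser} gives
\[
  \dim M+\dim N\leq\dim R.
\]
It was conjectured in \cite{PS1} that regularity of $R$ could be traded
for finite projective dimension of $M$. Ma \cite{Ma} disproved this and
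asked what happens when $N$ has finite projective dimension too.
KC \cite[Theorem~A]{KC} showed that the inequality still fails.

The proof in \cite{KC} has several layers. It begins with the module of
length $15$ found by Dutta, Hochster, and McLaughlin \cite{DHM} on a
quadric cone. The Betti numbers of that module, together with Ma's
calculation of its Tor modules, determine its derived restriction to a
plane. Milnor patching along the plane then gives a module over a
reducible threefold, which is finally base changed to a reducible
fivefold. We reach the same conclusion without any of these steps, by
writing down one injective map and taking its cokernel.

\subsection{Two threefolds in a determinantal fivefold}

The following statement contains \cite[Theorem~A]{KC}.

\begin{introthm}\label{thm:intro}
Let $k$ be any field and let
\[
  R=k[[x_1,\dots,x_4,y_1,\dots,y_4]]/(x_iy_j-x_jy_i: 1\leq i<j\leq4),
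\]
a complete Cohen--Macaulay local domain of dimension five with maximal
ideal $\m$. There are finitely generated $R$-modules $U_1$ and $U_2$,
each of dimension three and projective dimension three, with
\[
  \Supp U_1=\V(x_1,y_1,y_2,y_3),\qquad
  \Supp U_2=\V(x_2,x_3,x_4,y_4).
\]
Thus $\Supp U_1\cap\Supp U_2=\{\m\}$, while $\dim U_1+\dim U_2=6>\dim R$.
\end{introthm}

Take the sum $x_1+x_2+y_3$ and multiply its terms by $x_1$, one at a time:
\begin{equation}\label{eq:fgh}
  f=x_1+x_2+y_3,\qquad g=x_1^2+x_2+y_3,\qquad h=x_1^2+x_1x_2+y_3.
\end{equation}
One more step would give $x_1f$. The module $U_1$ is the cokernel of
\begin{equation}\label{eq:map}
  \frac{R}{(y_1,f)}\oplus\frac{R}{(y_2,g)}
  \xrightarrow{\ \left(\begin{smallmatrix}
     y_2&x_1\\ x_1x_2&y_1\end{smallmatrix}\right)\ }
  \frac{R}{(y_1,g)}\oplus\frac{R}{(y_2,h)} .
\end{equation}

Why should its support be so small? The divisor $\V(y_i)$ has two
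components, $\V(x_i,y_i)$ and the four-space $\V(y_1,\dots,y_4)$. We have
$f=g$ on $\V(x_1,y_1)$ and $g=h$ on $\V(x_2,y_2)$, and there the diagonal
entries cancel the source against the target. On the four-space we have
$h=x_1f$. There the other two entries cancel $g$ against $g$, and $f$
against a factor of $h$. The only three-dimensional piece left over is the
hyperplane $x_1=0$ of the four-space. Section~\ref{sec:construction} turns
this picture into a proof.

The device of producing $U_2$ from $U_1$ by an involution of the ring is
taken from \cite{KC}. Cones over smooth projective varieties are a known
source of finite-length modules of finite projective dimension with
unexpected intersection multiplicities \cite{DHM,RS}, although we use no
such module. The mixing of degrees in \eqref{eq:fgh} is to be expected,
since the inequality is true in the graded case \cite{PS2}.

\subsection{Positivity at an isolated singularity}

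When $M$ has finite projective dimension, put
$\chi^R(M,N)=\sum_i(-1)^i\ell(\Tor_i^R(M,N))$. Strong positivity is the
assertion that $\chi^R(M,N)>0$ if both modules have finite projective
dimension and $\dim M+\dim N=\dim R$. The question closing
\cite[Section~4]{KC} asks whether this assertion, or the dimension
inequality for two such modules, can fail over a complete intersection or
an isolated singularity. Our ring settles the second case.

\begin{introcor}\label{cor:intro}
The ring in Theorem~\ref{thm:intro} is a normal domain with an isolated
singularity. Over it, the dimension inequality and strong positivity both
fail for pairs of modules of finite projective dimension.
\end{introcor}

We prove this in Section~\ref{sec:consequences}. There we also use the
matrix in \eqref{eq:map} to reprove the failure of the dimension
inequality over Ma's threefold.

\section{A determinantal construction}\label{sec:construction}

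For $n\geq2$, set
\[
  S_n=k[[x_1,\dots,x_n,y_1,\dots,y_n]]/(x_iy_j-x_jy_i: i<j).
\]
The corresponding quotient of the polynomial ring is a Cohen--Macaulay
domain of dimension $n+1$ \cite[Section~7.3]{BH}. The ring $S_n$ is its
completion and has it as associated graded ring. Hence $S_n$ is also a
Cohen--Macaulay domain of dimension $n+1$. We work over $R=S_4$.

We need only the following textbook facts about a Cohen--Macaulay local
ring $S$ \cite[Sections~1.3, 1.6, and~2.1]{BH}. If $c$ elements of the
maximal ideal lower the dimension by $c$, they form a regular sequence,
and the quotient is Cohen--Macaulay of projective dimension $c$. Every
nonzero submodule of a Cohen--Macaulay module has the dimension of the
whole module. Every prime $\q$ satisfies
$\depth S_\q=\dim S-\dim S/\q$. Finally, the Auslander--Buchsbaum formula
$\pdim M+\depth M=\depth S$ holds for every nonzero finitely generated
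module $M$ of finite projective dimension.

\step{The four complete intersections}
Let $f,g,h$ be as in \eqref{eq:fgh}, and let $i\in\{1,2\}$. A prime
containing $y_i$ contains $x_iy_j=x_jy_i$ for every $j$, so it contains
$(x_i,y_i)$ or $(y_1,\dots,y_4)$. The quotients of $R$ by these two ideals
are the four-dimensional domains $S_3$ and $k[[x_1,\dots,x_4]]$. None of
$f,g,h$ is zero in either: in the first the linear term $y_3$ survives,
and in the second they are nonzero polynomials. So $y_i$ and any one of
$f,g,h$ together lower the dimension by two. The source and target of
\eqref{eq:map},
\[
  E=R/(y_1,f)\oplus R/(y_2,g),\qquad E'=R/(y_1,g)\oplus R/(y_2,h),
\]
are therefore Cohen--Macaulay modules of dimension three and projective
dimension two.

\step{The map}
By construction,
\begin{equation}\label{eq:congruences}
  f-g\in(x_1),\qquad g-h\in(x_2),\qquad h-x_1f\in(y_3).
\end{equation}
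Multiply these by $y_2$, $y_1$, and $x_2$, respectively. Since
$x_1y_2=x_2y_1$ and $x_2y_3=x_3y_2$, we get
\[
  y_2f\in(y_1,g),\qquad y_1g\in(y_2,h),\qquad x_1x_2f\in(y_2,h).
\]
Using $x_1y_2=x_2y_1$ once more gives the four inclusions
\begin{align*}
  y_2\cdot(y_1,f)&\subseteq(y_1,g), & x_1\cdot(y_2,g)&\subseteq(y_1,g),\\
  x_1x_2\cdot(y_1,f)&\subseteq(y_2,h), & y_1\cdot(y_2,g)&\subseteq(y_2,h).
\end{align*}
Thus \eqref{eq:map} is a well-defined homomorphism
\[
  \Phi\colon E\longrightarrow E',\qquad
  \Phi(a,b)=(y_2a+x_1b,\ x_1x_2a+y_1b).
\]

\begin{lemma}\label{lem:local}
If a prime $\p$ does not contain $(y_1,y_2,x_1x_2)$, then $\Phi_\p$ is an
isomorphism.
\end{lemma}

\begin{proof}
We compute in $R_\p$ and use one relation from \eqref{eq:congruences} in
each case.

Suppose $y_2$ is a unit. The second summands of $E_\p$ and $E'_\p$ vanish.
Since $x_1=x_2y_1/y_2\in(y_1)$, we have $(y_1,f)=(y_1,g)$. So the first
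summands are equal, and $\Phi_\p$ is multiplication by the unit $y_2$.

Suppose $y_1$ is a unit. The first summands vanish. Since
$x_2=x_1y_2/y_1\in(y_2)$, we have $(y_2,g)=(y_2,h)$. So the second
summands are equal, and $\Phi_\p$ is multiplication by the unit $y_1$.

Suppose $x_1x_2$ is a unit. Then $(y_1)=(y_2)$, so the diagonal entries of
$\Phi_\p$ are zero maps and $(y_2,g)=(y_1,g)$. Also
$y_3=x_3y_1/x_1\in(y_1)$, so $(y_1,f)=(y_2,x_1f)=(y_2,h)$. The two
remaining entries are thus multiplications by units between equal modules.
\end{proof}

\step{The kernel}
Modulo $(y_1,y_2)$ we have $x_1y_3=x_2y_3=0$, and hence
$y_3f=y_3g=y_3h=y_3^2$. Consequently,
\begin{equation}\label{eq:y3}
  \text{a prime containing $y_1$, $y_2$, and one of $f,g,h$
  contains $y_3$.}
\end{equation}

Let $\p\in\Supp(\ker\Phi)$. By Lemma~\ref{lem:local}, $\p$ contains $y_1$,
$y_2$, and one of $x_1,x_2$. It contains $f$ or $g$ because it lies in
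$\Supp E$. By \eqref{eq:y3} it contains $y_3$, hence $x_1+x_2$ or
$x_1^2+x_2$, and hence both $x_1$ and $x_2$. This shows
\begin{equation}\label{eq:kernel}
  \Supp(\ker\Phi)\subseteq\V(x_1,x_2,y_1,y_2,y_3).
\end{equation}
The right side has coordinate ring $k[[x_3,x_4,y_4]]/(x_3y_4)$, of
dimension two. Every nonzero submodule of $E$ has dimension three, so
$\Phi$ is injective.

\step{The cokernel}
Put $U_1=\coker\Phi$. Its support lies in $\V(y_1,y_2)$ by
Lemma~\ref{lem:local}. It also lies in $\Supp E'$, and so in
$\V(y_1,y_2,y_3)$ by \eqref{eq:y3}. Therefore $U_1$ has the same support
as $U_1/(y_1,y_2,y_3)U_1$. In this quotient the diagonal entries of $\Phi$
disappear, leaving
\[
  R/(y_1,y_2,y_3,x_1,x_2)\ \oplus\ R/(y_1,y_2,y_3,x_1^2,x_1x_2).
\]
We conclude that
\begin{equation}\label{eq:support}
  \Supp U_1=\V(x_1,y_1,y_2,y_3).
\end{equation}

\step{The second module}
The substitution $x_i\leftrightarrow y_{5-i}$ preserves the defining ideal
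of $R$, so it induces an involution $\sigma$ of $R$. Let $U_2$ be the
cokernel obtained by applying $\sigma$ to all the ideals and matrix
entries in \eqref{eq:map}.

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
The closed set \eqref{eq:support} has coordinate ring
\[
  k[[x_2,x_3,x_4,y_4]]/(x_2y_4,\,x_3y_4).
\]
Its irreducible components are the three-space $y_4=0$ and the plane
$x_2=x_3=0$. In particular, $\dim U_1=3$.

Since $E$ and $E'$ have projective dimension two, the exact sequence
\[
  0\longrightarrow E\xrightarrow{\ \Phi\ }E'\longrightarrow U_1
  \longrightarrow0
\]
gives $\pdim_RU_1\leq3$. If $\q$ is the prime of the plane, then
$(U_1)_\q$ is nonzero of finite length. By Auslander--Buchsbaum its
projective dimension is $\depth R_\q=5-2=3$. Hence $\pdim_RU_1=3$.

As $\sigma$ is an automorphism, $U_2$ also has dimension three and
projective dimension three, and its support is $\V(y_4,x_4,x_3,x_2)$. The
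equations of the two supports together include all eight variables, so the
supports meet only at $\m$.
\end{proof}

\section{Positivity and smaller rings}\label{sec:consequences}

\subsection{The isolated singularity}

The passage from the dimension inequality to positivity below is that of
\cite[Corollary~B]{KC}.

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
A prime $\p\neq\m$ omits a variable, which by symmetry we take to be
$x_1$. The relations $x_1y_j-x_jy_1$ for $j=2,3,4$ have Jacobian
determinant $x_1^3\notin\p$ with respect to $y_2,y_3,y_4$. The defining
ideal of $R$ has height three, so $R_\p$ is regular. Thus $R$ has an
isolated singularity, and it is normal by Serre's criterion.

The pair $U_1,U_2$ violates the dimension inequality. Since
$\depth U_1=5-3=2$, there is a $U_1$-regular element $a\in\m$. The module
$M=U_1/aU_1$ has finite projective dimension, its support meets
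$\Supp U_2$ only at $\m$, and $\dim M+\dim U_2=2+3=\dim R$. Each
$\Tor_i^R(U_1,U_2)$ has finite length, so additivity on
$0\to U_1\xrightarrow{a}U_1\to M\to0$ gives
\[
  \chi^R(M,U_2)=\chi^R(U_1,U_2)-\chi^R(U_1,U_2)=0.\qedhere
\]
\end{proof}

The ring $R$ has codimension three and six minimal relations, so this
example does not address the complete intersection case of KC's question.

\subsection{Dropping a column}

The variables $x_4,y_4$ do not occur in \eqref{eq:map}; they only make
room for $U_2$. The same matrix can thus be read over $S_3$, or over
\[
  S_3/(x_3)=k[[x_1,x_2,y_1,y_2,y_3]]/(x_1y_2-x_2y_1,\ x_1y_3,\ x_2y_3).
\]
Up to the names of the variables, the latter is the ring of
\cite[Section~2.3]{Ma}.

\begin{proposition}
Let $T$ be $S_3$ or $S_3/(x_3)$, and put $d=\dim T$. The cokernel $M$ of
\eqref{eq:map} over $T$ has finite projective dimension and dimension
$d-2$. Its support meets that of $N=T/(x_1,x_2,x_3)=k[[y_1,y_2,y_3]]$ only
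at the closed point, and $\dim M+\dim N=d+1$.
\end{proposition}

\begin{proof}
Both rings are Cohen--Macaulay. The spectrum of $S_3/(x_3)$ is the union
of the three-space $x_1=x_2=0$ and the quadric $y_3=0$. On the three-space
$f=g=h=y_3$. On the quadric, $\V(y_i)$ is the union of the planes
$y_1=y_2=0$ and $x_i=y_i=0$. For $i=1$ the elements $f,g$ are nonzero on
both planes, and for $i=2$ so are $g,h$. Hence each of the four ideals in
\eqref{eq:map} has a quotient of dimension one over $S_3/(x_3)$, and
therefore of dimension two over $S_3$. In both cases the source and target
are Cohen--Macaulay of dimension $d-2$ and projective dimension two.

The definition of $\Phi$ and the proofs of \eqref{eq:kernel} and
\eqref{eq:support} use only relations that hold in $T$. By
\eqref{eq:kernel} the kernel has dimension at most $d-3$, so it is zero
and $\pdim_TM\leq3$. The other assertions follow from \eqref{eq:support},
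since $T/(x_1,y_1,y_2,y_3)$ is $k[[x_2,x_3]]$ or $k[[x_2]]$.
\end{proof}

Over $S_3/(x_3)$, the support of $N$ is a top-dimensional component. So
$M$ is a two-generated module of finite projective dimension with
unbalanced support in the sense of \cite{KC}.

\section*{AI disclosure}

This paper was written by an AI system. No computer algebra was used, and
every calculation the proofs require appears in the text.

\end{document}
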